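\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\eE}{\mathbf e}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1}:}

\title[Elementary rigidity for minimal Plateau surfaces]{An Elementary Proof of Rigidity for Minimal Surfaces with Plateau-like Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Using classical maximum principles and the planar isoperimetric inequality, we give a short proof of the theorem of Bernstein and Maggi on minimal Plateau surfaces spanning two parallel copies of a convex curve. The argument also yields their classification of such surfaces with two regular ends.
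\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
A soap film may contain curves along which three sheets meet, and points at which four such curves meet \cite{Taylor}. Rigidity theorems for smooth minimal surfaces can fail in the presence of these singularities. For instance, Schoen \cite{Schoen} proved that a connected smooth minimal surface spanning two coaxial circles is, up to similarity, a piece of the catenoid
\[
\Cat=\{x_1^2+x_2^2=\cosh^2x_3\}\,,
\]
whereas a film on the same wire may also be a piece of the $Y$-catenoid
\[
\Cat_Y=\{x_1^2+x_2^2=\cosh^2(|x_3|+h_0)\}\cup\{x_1^2+x_2^2\le 4/3,\ x_3=0\}\,,\qquad \sinh h_0=1/\sqrt3\,.
\]
Bernstein and Maggi \cite{BM} showed that, for circles of equal radii and under an orientability condition, there are no further connected examples. Their theorem also describes the films spanning two parallel copies of any convex curve. Its proof draws on the regularity theory of varifolds and on several global theorems about minimal surfaces. The purpose of this paper is to prove it directly, without either.

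\subsection{Plateau surfaces and cell structures}
We recall the definitions of \cite{BM}. There are four model cones: a plane, a half-plane, the cone $Y$ formed by three half-planes meeting at $120^\circ$ along a line (its {\bf spine}), and the cone $T$ over the edges of a regular tetrahedron. A closed set $\Sigma\subset\R^3$ is a {\bf minimal Plateau surface} if near each $p\in\Sigma$ it is carried onto a model cone by a $C^{1,\alpha}$ diffeomorphism that sends $p$ to the vertex and has orthogonal differential at $p$, and if the part of $\Sigma$ modeled on the plane has zero mean curvature. That part is smooth by elliptic regularity. The points modeled on the half-plane form $\pa\Sigma$, and those modeled on $Y$ or $T$ are {\bf singular}. We write $T_p\Sigma$ for the tangent cone and set $\Sigma^\circ=\Sigma\setminus\pa\Sigma$.

The surface {\bf defines a cell structure} in an open set $U$ if $\pa\Sigma\subset\pa U$, and $U\setminus\Sigma$ has finitely many components, the {\bf cells}, each of which meets every sufficiently small ball about any $p\in\Sigma\cap U$ in a connected (possibly empty) set. We need only one consequence:
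\begin{equation}\label{cell}
\mbox{the three sectors around a $Y$-point in $U$ lie in three different cells.}
\end{equation}

\subsection{The rigidity theorems}
We identify $\{x_3=0\}$ with $\R^2=\C$. Let $\pr$ be the vertical projection onto this plane, and let $R_t$ be the reflection through $\{x_3=t\}$. A set is a {\bf graph} if $\pr$ is injective on it.

\begin{thm}[\cite{BM}, Theorem 1.2]\label{MainThm}
Suppose that $\Om\subset\R^2$ is bounded, open and convex, with $C^1$ boundary. Let $\Sigma$ be a compact minimal Plateau surface with $\pa\Sigma=\pa\Om\times\{-1,1\}$ that defines a cell structure in $\{|x_3|<1\}$. Then either $\Sigma=\overline\Om\times\{-1,1\}$, or
\[
\Sigma=M\cup R_0(M)\qquad\mbox{or}\qquad\Sigma=M\cup R_0(M)\cup K\,.
\]
Here $K$ is a Jordan domain with $\overline K\subset\Om$, and $M=\overline{\Sigma\cap\{x_3>0\}}$ is a minimal annulus which is a graph over $\overline\Om\setminus K$, has no vertical tangent plane in $\{x_3>0\}$, and meets $\{x_3=0\}$ along $\pa K$ at $90^\circ$ or $60^\circ$ respectively.

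If $\Om$ is a round disk, then $\Sigma$ is a pair of disks or, after a translation and a dilation, is contained in $\Cat$ or in $\Cat_Y$.
\end{thm}

In the language of \cite{BM}, the first conclusion says that $\Sigma$ is a {\bf simple minimal Plateau bi-graph}, symmetric through $\{x_3=0\}$.

A surface has {\bf two regular ends} if outside a compact set it consists of two pieces, each of which, after a rotation, is the graph over the exterior of a disk of a function
\begin{equation}\label{end}
u_i(y)=a_i\log|y|+b_i+\frac{c_i\cdot y}{|y|^2}+r_i(y)\,,\qquad |r_i|+|y|\,|\nabla r_i|\le C\,|y|^{-2}\,.
\end{equation}

\begin{thm}[\cite{BM}]\label{GlobalThm}
A minimal Plateau surface with two regular ends that defines a cell structure in $\R^3$ is a pair of planes, or is similar to $\Cat$ or to $\Cat_Y$.
\end{thm}

\subsection{The method and its relation to earlier work}
We know of no proof of Theorem \ref{MainThm} other than the one in \cite{BM}. The moving plane method for varifolds of Haslhofer, Hershkovits and White \cite{HHW} excludes triple junctions. The proof in \cite{BM} has three parts, and we replace each of them.

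\medskip

{\it Symmetry.} In \cite{BM}, five properties are propagated along a family of moving planes, with the help of a removable singularity lemma. That lemma, which also covers more general singularities, uses curvature estimates, the regularity theorems of Allard and Simon, and a rigidity result for geodesic nets. We instead consider a single number, the supremum of the heights of the midpoints of vertical chords. Above this height $\Sigma$ is automatically a graph, and so has no singular points. This is a form of the reflection method of Alexandrov \cite{Alexandrov} and Schoen \cite{Schoen}. The idea of treating a $Y$-point by counting cells and then applying the Hopf lemma comes from \cite{BM}.

\medskip

{\it Circular boundaries.} Here \cite{BM} appeals to a theorem of Pyo \cite{Pyo} on minimal annuli. We apply the isoperimetric inequality to one curve on the conjugate surface. This shows at once that there is a single neck and that it is round, and it also gives Theorem \ref{GlobalThm}. The pairing of an integral identity with the isoperimetric inequality is modeled on an argument of Lions \cite{Lions} for semilinear equations. The equality case of that inequality also enters recent work of Bi \cite{Bi} on minimal surfaces with density two at infinity.

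\medskip

{\it Topology.} For general convex $\Om$, the fact that there is a single neck is deduced in \cite{BM} from theorems of Ros \cite{Ros} and of Ekholm, White and Wienholtz \cite{EWW}. We prove it directly, for all contact angles at once. The strategy, which is to carry an immersed solid along the L\'opez--Ros deformation \cite{LR,PR}, is due to Ros. We implement it by Lipschitz extension, and we conclude by letting a path fall vertically through the solid.

\medskip

The results we use without proof are the strong maximum principle and the Hopf lemma (both stated in Section \ref{sec max}), invariance of domain, the planar isoperimetric inequality, and the fact that nonplanar minimal surfaces of revolution are catenoids.

\subsection{Organization of the paper}
Section \ref{sec sym} contains the reflection argument, and Section \ref{sec cap} studies the smooth graphs that it produces. Theorems \ref{MainThm} and \ref{GlobalThm} are proved in Sections \ref{sec slab} and \ref{sec global}.

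\section{Reflection symmetry for minimal Plateau surfaces}\label{sec sym}

\subsection{Maximum principles}\label{sec max}
Let $v_1\le v_2$ solve the minimal surface equation in a planar domain $D$. The {\bf strong maximum principle} says that if $v_1$ and $v_2$ agree at a point of $D$, then they agree on $D$. Suppose next that $\pa D$, $v_1$ and $v_2$ are of class $C^{1,\alpha}$ near $y_0\in\pa D$. The {\bf Hopf lemma} says that if $v_1(y_0)=v_2(y_0)$ and the inner normal derivative of $v_2-v_1$ at $y_0$ is nonpositive, then $v_1=v_2$ near $y_0$. Since $v_2-v_1$ solves a uniformly elliptic equation $\operatorname{div}(A\nabla w)=0$ with H\"older coefficients, this is \cite[Lemma 7]{FG}; see also \cite{AN}.

\begin{lem}\label{TouchLem}
If, near $q\in\Sigma^\circ$, a minimal Plateau surface $\Sigma$ lies on one side of a smooth minimal surface through $q$, then the two surfaces coincide near $q$.
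\end{lem}

\begin{proof}
Neither $Y$ nor $T$ lies in a half-space. So $\Sigma$ is smooth near $q$, and the strong maximum principle applies.
\end{proof}

In particular,
\begin{equation}\label{nocap}
\mbox{no component of $\Sigma^\circ\cap\{x_3>t\}$ has compact closure disjoint from $\pa\Sigma$,}
\end{equation}
because the highest points of such a component would form a nonempty compact open subset of a horizontal plane.

\subsection{The highest midpoint}
A {\bf vertical chord} of a set is a pair of distinct points of the set with the same projection. Its {\bf level} is the height of its midpoint.

\begin{prop}\label{MidProp}
Let $\Sigma$ be a minimal Plateau surface that defines a cell structure in $U$, where $U=\R^3$ or $U=\{|x_3|<1\}$. Suppose $\Sigma^\circ\subset U$ and $\pr(\Sigma^\circ)\cap\pr(\pa\Sigma)=\emptyset$. Let $m$ be the supremum of the levels of the vertical chords of $\Sigma^\circ$, and assume that:
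\begin{enumerate}
\item[(a)] $S=\Sigma^\circ\cap\{x_3>m\}$ is connected;
\item[(b)] there is a sequence of vertical chords of $\Sigma^\circ$ whose levels tend to $m$ and whose endpoints converge to points of $\Sigma^\circ$.
\end{enumerate}
Then $\Sigma^\circ\cap\{x_3\ge m\}$ is a graph, $S$ has no singular points, and $R_m(S)\subset\Sigma$.
\end{prop}

\begin{proof}
The first assertion follows from the definition of $m$. Near a $Y$-point, two of the sheets form a topological disk. If $\pr$ were injective there, the image of this disk would be open by invariance of domain, and so would meet the image of the third sheet, which is absurd. Thus $S$ contains no $Y$-points, and hence no $T$-points. It is the graph of a continuous function $u$ on an open set.

\step{one} We show that it suffices to find a vertical chord of $\Sigma^\circ$ of level $m$. Given one, the closed subset $S'=\{x\in S:R_m(x)\in\Sigma\}$ of $S$ is nonempty. If $x\in S'$, then $R_m(x)\in\Sigma^\circ$, and each $(y,t)\in\Sigma$ near $R_m(x)$ satisfies $t\le2m-u(y)$. So $\Sigma$ lies locally on one side of $R_m(S)$, and $S'$ is open by Lemma \ref{TouchLem}. By (a), $S'=S$.

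If the two limit points in (b) are distinct, we are done. Otherwise they coincide at a point $p$ of height $m$, near which $\Sigma$ is not a graph. Then either $T_p\Sigma$ is a vertical plane or $p$ is singular.

\step{two} Suppose that $p$ is singular. No singular curve rises from $p$ into $S$. As some edge of any rotated copy of $T$ points upward, $p$ is a $Y$-point, and the spine of $T_p\Sigma$ is horizontal. We claim that only one half-plane of $T_p\Sigma$ meets $\{x_3>0\}$. The set
\[
E=\{(y,t):y\in\pr(S),\ m<t<u(y)\}
\]
is connected by (a) and is contained in $U\setminus\Sigma$, so it lies in one cell. If two half-planes rose, they would do so on opposite sides of the spine. The points just below the two corresponding sheets would then belong to $E$ and to two different sectors, contrary to \eqref{cell}. This proves the claim.

\step{three} The rest of the argument is local. Choose coordinates so that $p=0$, $m=0$, and the horizontal line in $T_p\Sigma$ (the spine, in the singular case) is the $x_2$-axis. In both cases exactly one sheet rises from $p$, in a direction $(\cos\beta,0,\sin\beta)$. In the smooth case $\beta=90^\circ$, and in the singular case $60^\circ\le\beta\le120^\circ$. Write this sheet as
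\[
x_1=\phi_+(x_2,x_3)\,,\qquad x_3\ge c(x_2)\,,
\]
where $c\equiv0$ in the smooth case, and $x_3=c(x_2)$ along the singular curve otherwise. Then $c\in C^{1,\alpha}$ and $c\le0=c(0)$. Fix a small $\varepsilon>0$. For $|x_2|\le\varepsilon$, the function $\phi_+(x_2,\cdot)$ is injective on $[0,\varepsilon]$. After replacing $x_1$ by $-x_1$ if necessary, it is strictly increasing for all these $x_2$, and so $\beta\le90^\circ$.

Now consider the lower half of $\Sigma$ in the smooth case, and the sheet leaving $p$ at the angle $\beta-120^\circ$ in the singular case. It has the form $x_1=\phi_-(x_2,x_3)$ with $x_3\le c(x_2)$. On this domain, near the origin, set
\[
w(x_2,x_3)=\phi_+(x_2,-x_3)-\phi_-(x_2,x_3)\,.
\]
We have $w\ge0$ near the origin. Indeed, $\phi_-(x_2,x_3)<\phi_+(x_2,\varepsilon)$ there. So if $w(x_2,x_3)<0$, then $\phi_-(x_2,x_3)=\phi_+(x_2,t)$ for some $t>-x_3$, and this is a vertical chord of positive level.

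Finally, $w(0)=0$, and the inner normal derivative of $w$ at the origin is $0$ in the smooth case and $\cot\beta-\cot(120^\circ-\beta)\le0$ in the singular case. By the Hopf lemma $w$ vanishes near the origin. This gives vertical chords of level $m$.
\end{proof}

\subsection{The plane of symmetry}

\begin{lem}\label{HalfLem}
Let $\Sigma=R_0(\Sigma)$ be a minimal Plateau surface with no singular points in $\{x_3>0\}$, and suppose that $\Sigma\cap\{x_3=0\}$ is a compact subset of $\Sigma^\circ$. Then $M=\overline{\Sigma\cap\{x_3>0\}}$ is a $C^1$ surface with boundary, and it meets $\{x_3=0\}$ along finitely many disjoint Jordan curves, each at a constant angle of $90^\circ$ or $60^\circ$. The rest of $\Sigma\cap\{x_3=0\}$ is a union of bounded components of the complement of these curves, and it borders exactly the curves with angle $60^\circ$.
\end{lem}

\begin{proof}
The singular set lies in $\{x_3=0\}$, so there are no $T$-points. At $p\in\Sigma\cap\{x_3=0\}$ the cone $T_p\Sigma$ is invariant under $R_0$. It is therefore a vertical plane, the horizontal plane, or a $Y$ with one horizontal half-plane and the other two at $\pm60^\circ$. A sheet with horizontal tangent at $p$ is locally a graph invariant under $R_0$, so it lies in $\{x_3=0\}$. The lemma follows from these three local pictures.
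\end{proof}

\section{Minimal graphs with constant contact angle}\label{sec cap}

\begin{defn}
Let $\Om$ be a $C^1$ Jordan domain, and let $K_1,\dots,K_k$, $k\ge1$, be Jordan domains with disjoint closures contained in $\Om$. A {\bf capillary graph} of height $\ell>0$ is a compact $C^1$ surface with boundary $M$, minimal in its interior, which is the graph of a function $u:\overline\Om\setminus\bigcup_jK_j\to[0,\ell]$ such that:
\begin{enumerate}
\item[(a)] $u=\ell$ exactly on $\pa\Om$, and $M$ is nowhere horizontal along $\Gamma=\pa\Om\times\{\ell\}$;
\item[(b)] $u=0$ exactly on the curves $\gamma_j=\pa K_j$, and $M$ meets $\{x_3=0\}$ along $\gamma_j$ at a constant angle $\theta_j\in(0,\pi/2]$.
\end{enumerate}
\end{defn}

Throughout this section $M$ is a capillary graph, and $|\cdot|$ denotes the length of a curve or the area of a domain. Stokes' theorem applies on $M$ because nearby level curves converge to $\pa M$ in $C^1$.

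\subsection{The conjugate map}
Write the upward unit normal as $N=-\sin\theta\,n+\cos\theta\,\eE_3$, where $\theta\in[0,\pi/2]$ and $n\in\C$ is a horizontal unit vector. The vectors
\[
\nu=\cos\theta\,n+\sin\theta\,\eE_3\,,\qquad\tau=in
\]
form a positive orthonormal frame of $M$. Along $\pa M$, the vector $\tau$ is the counterclockwise tangent.

Let $z=x_1+ix_2$ on $M$. Since $z$ is harmonic, the $1$-form $v\mapsto-i\,dz(N\times v)$ is closed. Along $\gamma_j$ it equals $\cos\theta_j\,dz$, so its period there is zero. The $\gamma_j$ generate the first homology of $M$, so the form is the differential of a harmonic function $\zeta\in C^1(M;\C)$. Explicitly,
\begin{equation}\label{dzeta}
dz(\nu)=\cos\theta\,n\,,\qquad dz(\tau)=\tau\,,\qquad d\zeta(\nu)=n\,,\qquad d\zeta(\tau)=\cos\theta\,\tau\,.
\end{equation}
It follows that $h=z+\zeta$ and $g=\bar z-\bar\zeta$ are holomorphic, with
\begin{equation}\label{hg}
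dh(\nu)=(1+\cos\theta)\,n\,,\qquad dg(\nu)=-(1-\cos\theta)\,\bar n\,.
\end{equation}

\subsection{An isoperimetric inequality}
Recall that a closed $C^1$ plane curve of length $L$ and signed area $A$ satisfies $4\pi A\le L^2$, and that circles are the only Jordan curves giving equality \cite{Osserman}.

\begin{prop}\label{IsoProp}
Every capillary graph satisfies
\begin{equation}\label{iso}
\Big(\sum_j\sin\theta_j\,|\gamma_j|\Big)^2-4\pi\sum_j\sin^2\theta_j\,|K_j|\ \le\ |\pa\Om|^2-4\pi\,|\Om|\,.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{dzeta}, $z$ and $\zeta$ have the same Jacobian, and $\zeta$ acts on $\gamma_j$ as a homothety of ratio $\cos\theta_j$. If $A$ is the signed area of the closed curve $\zeta|_\Gamma$, then Stokes' theorem gives
\[
|\Om|-\sum_j|K_j|=A-\sum_j\cos^2\theta_j\,|K_j|\,.
\]
The length of that curve is $\int_\Gamma\cos\theta$. Since $|\int_\Gamma e^{i\theta}|\le|\pa\Om|$, we obtain
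\[
4\pi\Big(|\Om|-\sum_j\sin^2\theta_j\,|K_j|\Big)=4\pi A\le\Big(\int_\Gamma\cos\theta\Big)^2\le|\pa\Om|^2-\Big(\int_\Gamma\sin\theta\Big)^2\,.
\]
Finally, $\int_\Gamma\sin\theta=\sum_j\sin\theta_j\,|\gamma_j|$, because $x_3$ is harmonic.
\end{proof}

\begin{cor}\label{CatCor}
If the left side of \eqref{iso} is nonpositive, in particular if $\Om$ is a round disk, then $k=1$ and $M$ is a piece of a catenoid with vertical axis.
\end{cor}

\begin{proof}
The left side equals
\[
\sum_j\sin^2\theta_j\,\big(|\gamma_j|^2-4\pi|K_j|\big)+\sum_{i\ne j}\sin\theta_i\sin\theta_j\,|\gamma_i|\,|\gamma_j|\,,
\]
so $k=1$ and $\gamma_1$ is a circle. What remains is uniqueness in Bj\"orling's problem, which we verify directly. Center $\gamma_1$ at the origin, and add a constant to $\zeta$ so that $\zeta=\cos\theta_1\,z$ on $\gamma_1$. Then $hg$ equals a constant $a^2>0$ on $\gamma_1$. In the conformal chart $h$, which is $C^1$ up to the boundary, $hg-a^2$ extends holomorphically by zero across an arc of $\gamma_1$, by Morera's theorem. Hence $hg\equiv a^2$.

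Consequently $z=(h+\bar g)/2$ is a positive multiple of $h$. Differentiating $hg=a^2$ and using \eqref{hg} gives $(1+\cos\theta)\,a^2n^2=(1-\cos\theta)\,h^2$, so $h$ is a real multiple of $n$. Thus the rotation field $iz$ is everywhere a multiple of $\tau$, and $M$ is a nonplanar minimal surface of revolution.
\end{proof}

\subsection{Topological rigidity}

\begin{prop}[cf.\ \cite{Ros}]\label{AnnProp}
If $\Om$ is convex, then $k=1$.
\end{prop}

\begin{proof}
For $s\ge0$ consider the L\'opez--Ros deformation
\[
X_s=(z\cosh s-\zeta\sinh s,\ x_3):M\to Z=\{0\le x_3\le\ell\}\,.
\]
By \eqref{dzeta}, with $\lambda=\cosh s-\cos\theta\sinh s>0$,
\[
dX_s(\tau)=\lambda\,\tau\,,\qquad dX_s(\nu)=(\cos\theta\cosh s-\sinh s)\,n+\sin\theta\,\eE_3\,.
\]
These vectors are orthogonal and both have length $\lambda$. So $X_s$ is a conformal harmonic, hence minimal, immersion, and it is transverse to $\pa Z$ along $\pa M$. Its oriented normal $N_s$ points strictly downward outside
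\[
B_s=\{\cos\theta\ge\tanh s\}\subset M\,.
\]

Moreover, $X_s$ is injective on each component of $\pa M$. On $\gamma_j$ it is a homothety. Two distinct points of the convex curve $\Gamma$ bound an arc along which $\tau$ turns by at most $\pi$. On this arc $\tau\cdot e$ is nonnegative and not identically zero for some vector $e$, so $X_s\cdot e$ differs at the two points.

\step{one} We introduce fillings. Set $u=0$ on each $K_j$, and let
\[
W=\{(y,t):y\in\overline\Om,\ u(y)\le t\le\ell\}\,.
\]
This is a compact connected topological $3$-manifold with boundary $M\cup(W\cap\pa Z)$, and $N$ points into it. A {\bf filling} of $X_s$ is a continuous, locally injective, orientation-preserving map $\Phi:W\to Z$ that preserves $x_3$ and equals $X_s$ on $M$. The inclusion is a filling of $X_0$.

By invariance of domain, a filling maps a neighborhood of each $x\in W$ homeomorphically onto a neighborhood of $\Phi(x)$ in a model set $P_x$. If $x\notin M$, then $P_x=Z$. If $x\in M$, then $P_x$ is the part of $Z$ lying on the $N_s$ side of the sheet of $X_s$ at $x$. In both cases $P_x$ is locally the image of a convex set under a $C^1$ diffeomorphism with differential the identity at $\Phi(x)$.

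Let $d$ be the length metric on $W$ pulled back by $\Phi$. It induces the topology of $W$, so shortest paths exist. We always have $|\Phi(x')-\Phi(x'')|\le d(x',x'')$, and each point of $W$ has a neighborhood on which
\begin{equation}\label{local}
d(x',x'')\le2\,|\Phi(x')-\Phi(x'')|\,.
\end{equation}

\step{two} We show that for each $s_1>0$ there is $c>0$ such that, for every $s\in[0,s_1]$ and every filling of $X_s$,
\begin{equation}\label{chordarc}
d(p,q)\ge c\,|p-q|\qquad\mbox{for all }p,q\in M\,.
\end{equation}
By compactness, there are small $\delta,\kappa\in(0,1)$ such that $|X_s(p)-X_s(q)|\ge\kappa\,|p-q|$ for all $s\in[0,s_1]$ whenever
\begin{enumerate}
\item[(i)] $|p-q|\le2\delta$, or
\item[(ii)] $p\in\pa M$, and $q\in M$ is joined to $p$ by a path in $W$ along which $x_3$ varies by at most $\delta$.
\end{enumerate}
For (i) we use that $X_s$ is an immersion. In case (ii), $q$ is close to the component of $\pa M$ containing $p$, on which $X_s$ is injective.

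Let $(p,q)$ minimize $d$ among pairs in $M$ with $|p-q|\ge\delta$. By (i), it suffices to show that $d_0=d(p,q)\ge\kappa\delta$. Suppose not. Then $|p-q|>2\delta$ by (i), and $p,q\notin\pa M$ by (ii). A shortest path from $p$ to $q$ contains no other point of $M$, since such a point would be at Euclidean distance more than $\delta$ from $p$ or from $q$, contradicting minimality. So $\Phi$ maps the path to a straight segment. This segment is orthogonal to the sheets of $X_s$ at $p$ and $q$, as otherwise it could be shortened by moving an endpoint.

Write these two sheets as minimal graphs $f_1<f_2$ over a small disk orthogonal to the segment. The nearby parallel segments between the sheets lift to $W$, as one sees by covering the path with finitely many model neighborhoods. So $f_2-f_1\ge d_0$, with equality at the center, and $f_2-f_1\equiv d_0$ by the strong maximum principle. All these segments are then minimizing, hence orthogonal to the sheets, and so $f_1$ is constant. By analyticity $X_s(M)$ lies in a plane. This is impossible, since it contains horizontal Jordan curves at two different heights.

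\step{three} We show that every $X_s$ has a filling. Suppose $\Phi$ fills $X_s$, where $s\in[0,s_1]$. By \eqref{chordarc}, there is $\eta>0$, depending only on $M$ and $s_1$, such that for $|s'-s|\le\eta$ each horizontal component $f$ of $X_{s'}-X_s$ is $\frac14$-Lipschitz on $(M,d)$. McShane's formula \cite{McShane}
\[
x\mapsto\min_{p\in M}\big(f(p)+\tfrac14\,d(x,p)\big)
\]
extends $f$ to $W$ with the same constant. The two extensions form a horizontal vector field $V$, and by \eqref{local} we have locally
\[
|V(x')-V(x'')|\le\tfrac{1}{\sqrt2}\,|\Phi(x')-\Phi(x'')|\,.
\]
So $\Phi+tV$ is locally injective for all $t\in[0,1]$, and $\Phi+V$ is a filling of $X_{s'}$. Starting from $X_0$, we reach $X_{s_1}$ in finitely many steps.

\step{four} Suppose that $k\ge2$. By \eqref{hg}, the set $B=\{\theta=0\}$ consists of the critical points of the holomorphic function $g$, and none of these is on $\pa M$. Hence $B$ and $g^{-1}(g(B))$ are finite. Choose a path $\sigma$ in $M$ from $\gamma_1$ to $\gamma_2$ that avoids $g^{-1}(g(B))$. As $s\to\infty$, the compact sets $B_s$ decrease to $B$, and $\pr X_s/\cosh s$ converges uniformly to $\bar g$. We can therefore fix $s$ with
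\[
\pr X_s(\sigma)\cap\pr X_s(B_s)=\emptyset\,.
\]
Let $\Phi$ fill $X_s$. The compact set $W'=\{x\in W:\pr\Phi(x)\in\pr X_s(\sigma)\}$ contains $\sigma$ and misses $B_s$. So for each $x\in W'$ the model $P_x$ is either $Z$ or the part of $Z$ {\it below} a graph. In both cases the downward motion
\[
(y,x_3)\mapsto\big(y,\max\{x_3-t,0\}\big)
\]
keeps the points of $P_x$ near $\Phi(x)$ inside $P_x$ for small $t\ge0$. Lifts of paths through $\Phi$ are unique, so by compactness this motion lifts to a continuous motion of $W'$ for a uniform time. Iterating, we get a continuous map $W'\to W\cap\{x_3=0\}$ that fixes the points of height zero. It takes $\sigma$ to a path from $\gamma_1$ to $\gamma_2$ in the disjoint union $\bigcup_j\overline{K_j}$, a contradiction.
\end{proof}

\section{Rigidity in a slab}\label{sec slab}

\begin{proof}[Proof of Theorem \ref{MainThm}]
{\it Step one}: We locate $\Sigma$. Suppose that a supporting plane $\Pi$ of $\Sigma$ meets $\Sigma^\circ$. By Lemma \ref{TouchLem}, $\Sigma$ contains a component of $\Pi\setminus\pa\Sigma$, which must be bounded. A non-horizontal supporting plane meets $\pa\Sigma$ in at most two disjoint segments or points, and these do not separate it. So $\Pi$ is one of the planes $\{x_3=\pm1\}$, and the flat disk spanning the boundary curve in $\Pi$ is a component of $\Sigma$. The same argument shows that the rest of $\Sigma$ is the other flat disk.

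We may thus assume that supporting planes meet $\Sigma$ only in $\pa\Sigma$, so that
\begin{equation}\label{inside}
\Sigma^\circ\subset\Om\times(-1,1)\,.
\end{equation}
At $p\in\pa\Sigma$ the half-plane $T_p\Sigma$ is neither horizontal nor vertical. Otherwise it would lie in a supporting plane, and by the Hopf lemma so would a neighborhood of $p$ in $\Sigma$. Hence each boundary curve has a collar in $\Sigma$ that is a graph over a neighborhood of $\pa\Om$ in $\overline\Om$.

\step{two} We prove symmetry. Let $m$ be as in Proposition \ref{MidProp}. The two collars provide vertical chords of $\Sigma^\circ$ with levels tending to $0$, so $m\ge0$. Since the upper collar is a graph, $m<1$. By \eqref{nocap}, every component of $S=\Sigma^\circ\cap\{x_3>m\}$ reaches the upper collar, so $S$ is connected.

Suppose $m>0$. A subsequence of a maximizing sequence of chords has convergent endpoints. The limits lie in $\Sigma^\circ$, since otherwise both would lie in $\pa\Sigma$ by \eqref{inside}, forcing $m\in\{-1,0,1\}$. Proposition \ref{MidProp} gives $R_m(S)\subset\Sigma$. Then $\pa\Om\times\{2m-1\}\subset\Sigma$, which contradicts \eqref{inside}.

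So $m=0$, and the same holds for $R_0(\Sigma)$. Hence every vertical chord of $\Sigma^\circ$ has level $0$, and hypothesis (b) of Proposition \ref{MidProp} holds with a constant sequence. Applying that proposition to $\Sigma$ and to $R_0(\Sigma)$, we find that $\Sigma=R_0(\Sigma)$, that $\Sigma\cap\{x_3\ge0\}$ is a graph, and that $S$ has no singular points.

\step{three} By Lemma \ref{HalfLem}, $M=\overline S$ is a capillary graph of height $1$ with $\theta_j\in\{\pi/2,\pi/3\}$. Here $k\ge1$ because $x_3$ is a nonconstant harmonic function on $M$. The same lemma shows that $\Sigma$ is the union of $M$, $R_0(M)$, and those $K_j$ with $\theta_j=\pi/3$. The function $N_3=\cos\theta\ge0$ satisfies $\Delta N_3=-|A_M|^2N_3\le0$, where $A_M$ is the second fundamental form, and it is positive along $\Gamma$. So it is positive on $M\cap\{x_3>0\}$. Proposition \ref{AnnProp} gives $k=1$, which proves the first part of the theorem.

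If $\Om$ is a round disk, then $M$ is a piece of a vertical catenoid by Corollary \ref{CatCor}. After a translation and a dilation it satisfies $|z|=\cosh(x_3+b)$, where $\sinh b=\cot\theta_1$. Thus $b=0$ and $\Sigma\subset\Cat$, or $b=h_0$ and $\Sigma\subset\Cat_Y$.
\end{proof}

\section{Global rigidity}\label{sec global}

\begin{proof}[Proof of Theorem \ref{GlobalThm}]
{\it Step one}: The cell condition gives $\pa\Sigma=\emptyset$. Since $Y$ and $T$ contain no plane, the two ends could meet only by coinciding locally, hence identically. So they are disjoint, and their asymptotic planes are parallel. After a rotation they are graphs $u_1>u_2$ as in \eqref{end}.

We integrate by parts on the sheets of $\Sigma$ inside a large vertical cylinder. The terms on the singular curves cancel, because the three conormals sum to zero. From $\Delta x_3=0$ we get $a_1+a_2=0$, and so $a_1\ge0$. If $a_1=0$, then $\Delta(x_3^2)=2|\nabla x_3|^2$ gives $\int_\Sigma|\nabla x_3|^2=0$, and $\Sigma$ is a pair of horizontal planes. We may therefore assume $a_1>0$ and, after a translation, $b_1+b_2=0$ and $c_1=0$.

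\step{two} The levels of vertical chords tend to $0$ at infinity, so $0\le m<\infty$. By \eqref{nocap}, each component of $S=\Sigma\cap\{x_3>m\}$ is unbounded, so $S$ is connected. If $m>0$, a maximizing sequence of chords is bounded. Proposition \ref{MidProp} then gives $u_1+u_2=2m$ near infinity, which is false. So $m=0$, and the same holds for $R_0(\Sigma)$. As in Section \ref{sec slab}, Proposition \ref{MidProp} and Lemma \ref{HalfLem} show that $\Sigma=R_0(\Sigma)$ and that $\overline S\cap\{x_3\le\ell\}$ is a capillary graph for all large $\ell$. The data $K_j$ and $\theta_j$ do not depend on $\ell$.

\step{three} Since $c_1=0$, the level curve $\pa\Om_\ell=\{u_1=\ell\}$ has a polar equation $|y|=\rho(\varphi)$ with $\rho'=O(1/\rho)$. By the Cauchy--Schwarz inequality,
\[
|\pa\Om_\ell|^2-4\pi|\Om_\ell|\le2\pi\int_0^{2\pi}(\rho^2+\rho'^2)\,d\varphi-2\pi\int_0^{2\pi}\rho^2\,d\varphi\longrightarrow0\qquad\mbox{as }\ell\to\infty\,.
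\]
So the left side of \eqref{iso} is nonpositive, and $\overline S$ lies in a vertical catenoid by Corollary \ref{CatCor}. As before, $\Sigma$ is similar to $\Cat$ if $\theta_1=\pi/2$ and to $\Cat_Y$ if $\theta_1=\pi/3$.
\end{proof}

\section{Further remarks}
The cell condition enters only in step two of the proof of Proposition \ref{MidProp}, where it excludes a $Y$-curve with two rising sheets. We do not know whether it can be dropped, a question raised in \cite{BM}. Nor do we recover the more general moving planes theorem of \cite{BM}, which allows finitely many additional singular points and less symmetric boundaries. Finally, Section \ref{sec cap} depends on the horizontal plane of symmetry. For two arbitrary convex curves in parallel planes, Meeks' conjecture that a connected minimal surface spanning them is an annulus remains open even for smooth surfaces; see \cite{Tkachev} for a recent account.

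\end{document}
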